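\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\bk}{\bar{k}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Large deviations of reaction fluxes\\ by comparison with Poisson processes}
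\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large-deviation principle of Patterson and Renger for the concentrations and fluxes of a stochastic reaction network. For the lower bound we compare the network with independent Poisson processes whose intensities are the prescribed fluxes. The comparison applies to every path of finite cost, so no path has to be regularised. It also shows that the differentiability and superhomogeneity of the rates, and the convexity of the initial rate function, can be dropped.
\end{abstract}

\section{Introduction}

A cycle of chemical reactions can turn at any speed and leave all concentrations unchanged. A fluctuation theory for systems out of equilibrium must therefore count the reactions themselves. The basic result of this kind is the large-deviation principle of Patterson and Renger \cite[Th.~1.1]{PR}, see also \cite{PR19}. It allows reaction rates that vanish, as mass-action rates do when a reactant runs out. This note gives an elementary proof of their theorem.

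\paragraph{Reacting particle system.}
Let $\sY$ and $\sR$ be finite sets of species and reactions. In a volume $V$, reaction $r$ occurs with propensity $k^V_r(c)$ when the concentration is $c\in\RR^\sY_+$, and it moves the concentration to $c+V^{-1}\gamma_r$. We write $\Gamma$ for the matrix with columns $\gamma_r\in\RR^\sY$. The rescaled propensities $\kappa^V:=V^{-1}k^V$ converge, as $V\to\infty$, to reaction rates $\bk:\RR^\sY_+\to\RR^\sR_+$. The initial concentration $C^V(0)$ has law $\mu^V$.

\paragraph{Reaction fluxes.}
The integrated flux $W^V_r(t)$ is the number of reactions of type $r$ in $(0,t]$, divided by $V$. Together with the initial value it determines the concentration:
\[
  C^V(t)=C^V(0)+\Gamma W^V(t).
\]

\paragraph{Large deviations.}
For $j,k\ge0$ let $s(j\mid k):=j\log(j/k)-j+k$, with $s(0\mid k):=k$ and $s(j\mid0):=\infty$ for $j>0$. Fix $T>0$ and set
\begin{equation}\label{eq:rate}
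  \J(c,w):=\sum_{r\in\sR}\int_0^T s\big(\dot w_r(t)\mid\bk_r(c(t))\big)\,\dd t
\end{equation}
if $(c,w)\in W^{1,1}(0,T;\RR^\sY_+\times\RR^\sR_+)$ with $w(0)=0$, $\dot w\ge0$ and $\dot c=\Gamma\dot w$. All other paths have $\J(c,w):=\infty$. The topology and the assumptions in the following statement are given in Section~\ref{sec:setting}. The assumptions are weaker than those of \cite{PR}, and the conclusion is the same.

\begin{theorem}\label{th:ldp}
Under Assumptions~\ref{ass:rates} and~\ref{ass:initial}, the process $(C^V,W^V)$ satisfies a large-deviation principle with speed $V$ in $\BV(0,T;\RR^\sY\times\RR^\sR_+)$, with the hybrid topology, and with good rate functional $\I_0(c(0))+\J(c,w)$.
\end{theorem}

The contraction principle then gives \cite[Cor.~1.2]{PR}.

\begin{corollary}
Under the same assumptions, $C^V$ satisfies a large-deviation principle in $\BV(0,T;\RR^\sY)$, with the hybrid topology, and with good rate functional $\I_0(c(0))+\inf_w\J(c,w)$.
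\end{corollary}

Large deviations for the concentrations alone have a long history, see \cite{DEW,Leonard,SW,DRW,KP,ADE}. For fluxes there are several approaches. The proof in \cite{PR} tilts the dynamics and the initial law, and reduces to regular paths through four successive approximation lemmas. Kraaij \cite{Kraaij} proves a comparison principle for a Hamilton--Jacobi equation, for systems in which one particle jumps at a time. Agazzi, Andreis, Patterson and Renger \cite{AAPR} estimate the numbers and types of jumps directly, under conditions that let the process escape from the set where rates vanish. Barbet, MacLaurin and Silverstein \cite{BMS} use a time change to Poisson processes. Their theorem concerns Lipschitz rates and sets of paths on which all rates stay away from zero.

\paragraph{Initial conditions.}
As in \cite{PR}, the initial concentration is random and has a continuous rate function $\I_0$. Some hypothesis of this kind is needed. The reaction $\mathsf A\to2\mathsf A$ with rate $\min(c,1)$ never occurs if it starts from $c=0$, although the path $c(t)=w(t)=t$ has finite cost $\J$. Deterministic initial conditions are studied in \cite{AAPR}.

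\paragraph{Strategy and overview.}
The difficulty lies in the lower bound near a given path $(c,w)$. If the propensities are multiplied by $\dot w/\bk(c)$, the new process is still interacting. Its limit must then be identified through a differential equation, which is why regular paths are needed. We instead replace the propensities by $V\dot w(t)$. The new process consists of independent Poisson processes, and it follows $w$ however rough $\dot w$ is. We also start it slightly \emph{above} $c(0)$. The concentration then stays above $c$, so by monotonicity the true rates are essentially at least $\bk(c(t))$. This one-sided bound is all that the likelihood ratio requires, and it holds even where $\bk(c(t))$ vanishes.

Both ingredients have precedents. A change to constant intensities is used along linear paths, for rates bounded away from zero, in \cite{SW} and \cite[Sec.~5.1]{KP}. Comparison with a non-interacting, time-dependent system goes back to \cite{DG,Leonard}. Moving the initial point and using monotonicity is the idea of the first approximation lemma in \cite{PR}. What we add is that the two together handle every path of finite cost at once. The upper bound is the classical exponential Chebyshev argument, as in \cite{DEW,PR}. We run it on pairs (initial value, flux measure), where compactness is immediate and no theorem on mixtures is needed.

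Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:rate} contains two deterministic facts, and Section~\ref{sec:ldp} proves the theorem. No result of \cite{PR} is used.

\section{Setting}\label{sec:setting}

Vectors carry the $\ell^1$-norm $|\cdot|$, inequalities between them are coordinatewise, and $\one:=(1,\dots,1)$.

\subsection{The hybrid topology}

Paths of bounded variation on $(0,T)$ converge in the \emph{hybrid topology} if they converge in $L^1$ and their derivatives, which are measures, converge against all test functions in $C_0(0,T)$. This topology is Hausdorff.

We work on a simpler space and transfer the result at the end. Identify a vector $w=(w_r)_{r\in\sR}$ of finite non-negative measures on $[0,T]$ with its distribution function $w(t):=w([0,t])$. Let $\X$ be the set of pairs $(x,w)$ with $x\in\RR^\sY_+$ such that
\[
  c(t):=x+\Gamma w(t)\ge0\qquad\text{for all }t\in[0,T].
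\]
Convergence in $\X$ means convergence of $x$, and convergence of $w$ against all functions in $C([0,T])$. This topology is metrisable, and uniform convergence of the distribution functions $w(\cdot)$ implies convergence of the measures.

\begin{lemma}\label{lem:topology}
\begin{enumerate}[(i)]
\item If $(x^n,w^n)\to(x,w)$ in $\X$, then $(c^n,w^n)\to(c,w)$ boundedly and almost everywhere.
\item The sets $\sK_{\rho,m}:=\{(x,w)\in\X:|x|\le\rho,\ |w(T)|\le m\}$ are compact.
\item The map $\Phi(x,w):=(c,w)$ is continuous from $\X$ to $\BV(0,T;\RR^\sY\times\RR^\sR_+)$ with the hybrid topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Convergence of the measures gives $w^n(t)\to w(t)$ at $t=T$ and at every $t$ that is not an atom of $w$. This proves (i). By right-continuity it also shows that the constraint $c\ge0$ passes to limits. Since measures of bounded mass on $[0,T]$ form a compact set, (ii) follows. For (iii), convergence in $L^1$ follows from (i). The derivative of $\Phi(x,w)$ is the measure $(\Gamma w,w)$ restricted to $(0,T)$, and functions in $C_0(0,T)$ extend by zero to functions in $C([0,T])$.
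\end{proof}

\subsection{The assumptions}

The concentrations reachable from initial values of size at most $\rho$ lie in
\[
  \sS_\rho:=\big\{x+\Gamma v:\ x\in\RR^\sY_+,\ |x|\le\rho,\ v\in\RR^\sR_+\big\}\cap\RR^\sY_+ .
\]
Note that every bounded subset of $\RR^\sY_+$ is contained in some $\sS_\rho$.

\begin{assumption}[Reaction rates]\label{ass:rates}\leavevmode
\begin{enumerate}[(i)]
\item $k^V_r(c)=0$ unless $c+V^{-1}\gamma_r\ge0$.
\item $\kappa^V\to\bk$ uniformly on each $\sS_\rho$.
\item $\bk$ is continuous on $\RR^\sY_+$ and bounded on each $\sS_\rho$.
\item $\bk(b)\ge\bk(a)$ whenever $b\ge a\ge0$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Initial law]\label{ass:initial}
The measures $\mu^V$ are exponentially tight and satisfy a large-deviation principle in $\RR^\sY_+$ with a continuous rate function $\I_0$.
\end{assumption}

These conditions are contained in \cite[Assumptions~2.2 and~2.3]{PR}. There it is assumed in addition that $\bk$ is $C^1$ with a gradient bound and is superhomogeneous, that $\I_0$ is convex and subdifferentiable, and that $\mu^V$ converges to a point mass and satisfies an exponential moment condition. We use none of these.

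\subsection{Construction of the process}

A \emph{history} is a finite list $\omega=((t_1,r_1),\dots,(t_n,r_n))$ of times $0<t_1<\dots<t_n\le T$ and reaction types. Given $V$ and an initial value $x$, it defines
\[
  W_r:=\frac1V\sum_{i:\,r_i=r}\delta_{t_i},\qquad C(t):=x+\Gamma W(t);
\]
from now on we omit the superscript $V$ on $C$ and $W$. Suppose that reaction $r$ occurs at rate $V\lambda_r(t)$, where $\lambda_r(t)$ may depend on the reactions before time $t$. Multiply the densities of the successive times and types by the probability that no further reaction occurs. This gives the density of the history,
\begin{equation}\label{eq:density}
  p_\lambda(\omega)=\prod_{i=1}^n V\lambda_{r_i}(t_i)\;\exp\Big(-V\sum_{r\in\sR}\int_0^T\lambda_r(t)\,\dd t\Big),
\end{equation}
with respect to Lebesgue measure in the times and counting measure in $n$ and the types \cite[Secs.~7.2--7.3]{DVJ}. Its integral is the probability that only finitely many reactions occur, and so is at most $1$.

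The reacting particle system corresponds to $\lambda(t)=\kappa^V(C(t-))$, where we set $\kappa^V:=0$ outside $\RR^\sY_+$. We write $\PP^V_x$ for the law of its history, and $\PP^V$ for the law of $(C(0),W)$ when $C(0)$ has law $\mu^V$. By Assumption~\ref{ass:rates}(i), $\PP^V$ is a measure on $\X$. As in \cite{PR}, the process is understood not to explode. For $|x|\le\rho$ and large $V$ this is automatic, because the rates are bounded on $\sS_\rho$, and we never use the dynamics from other initial values.

\section{Analysis of the rate functional}\label{sec:rate}

For $(x,w)\in\X$, let $J(x,w)$ be the right-hand side of \eqref{eq:rate} if the measure $w$ has a Lebesgue density $\dot w$, and let $J(x,w):=\infty$ otherwise. Put $I(x,w):=\I_0(x)+J(x,w)$.

\subsection{Dual formulation}

For bounded Borel functions $\zeta:[0,T]\to\RR^\sR$ define
\begin{equation}\label{eq:G}
  G(x,w,\zeta):=\sum_{r\in\sR}\Big[\int_{[0,T]}\zeta_r\,\dd w_r-\int_0^T\bk_r(c(t))\big(\e^{\zeta_r(t)}-1\big)\,\dd t\Big].
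\end{equation}
If $\zeta$ is continuous, then $G(\cdot,\cdot,\zeta)$ is continuous on $\X$ by Lemma~\ref{lem:topology}(i). The following duality is standard, compare \cite[Prop.~3.5]{PR}.

\begin{lemma}\label{lem:dual}
$J(x,w)=\sup\{G(x,w,\zeta):\zeta\in C([0,T];\RR^\sR)\}$. In particular, $I$ is lower semicontinuous.
\end{lemma}

\begin{proof}
For $j,k\ge0$, the concave function $z\mapsto zj-k(\e^z-1)$ vanishes at $0$. Its supremum is $s(j\mid k)$, and is approached as $z\to\log(j/k)\in[-\infty,\infty]$, where $\log(0/0):=0$. Hence $J\ge G$.

Conversely, suppose that the supremum $M$ in the statement is finite. Every bounded Borel function is the limit, almost everywhere for $\dd t+\sum_r\dd w_r$, of a bounded sequence of continuous functions. So $G(x,w,\zeta)\le M$ for all bounded Borel $\zeta$. Taking $\zeta=n\one$ on a Lebesgue null set and $\zeta=0$ elsewhere, with $n\to\infty$, shows that $w$ has a density. Now let $\zeta_r$ be $\log(\dot w_r/\bk_r(c))$ truncated to $[-n,n]$. The integrands $\zeta_r\dot w_r-\bk_r(c)(\e^{\zeta_r}-1)$ are non-negative and increase to $s(\dot w_r\mid\bk_r(c))$ as $n\to\infty$. Monotone convergence gives $J(x,w)\le M$.
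\end{proof}

\subsection{The rates just above a curve}

The next lemma is the only place where monotonicity is used.

\begin{lemma}\label{lem:above}
Let $c:[0,T]\to\RR^\sY_+$ be continuous and let $\epsilon>0$. For every sufficiently small $\delta>0$ there is a $V_0$ such that
\begin{equation}\label{eq:above}
  \e^{-\epsilon}\,\bk_r(c(t))\le\kappa^V_r(b)\le\bk_r(c(t))+\epsilon
\end{equation}
for all $V\ge V_0$, $r\in\sR$, $t\in[0,T]$ and all $b$ with $c(t)+\delta\one\le b\le c(t)+4\delta\one$.
\end{lemma}

\begin{proof}
For $\delta\le1$ all points involved lie in one compact set, on which $\bk$ is uniformly continuous and $\kappa^V\to\bk$ uniformly. This gives the second inequality.

For the first, fix $r$ and $\delta$. We need only consider $t$ in the closure $D$ of $\{u:\bk_r(c(u))>0\}$. For such $t$ there is a nearby $u$ with $\bk_r(c(u))>0$ and $c(u)\le c(t)+\delta\one$. By monotonicity, $\bk_r(c(t)+\delta\one)>0$. As $D$ is compact, there is a $\theta>0$ with $\bk_r(b)\ge\bk_r(c(t)+\delta\one)\ge\theta$ for all $t\in D$. Once $V$ is so large that $|\kappa^V-\bk|\le(1-\e^{-\epsilon})\theta$ on the compact set, we obtain $\kappa^V_r(b)\ge\e^{-\epsilon}\bk_r(b)\ge\e^{-\epsilon}\bk_r(c(t))$.
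\end{proof}

\section{Large deviations}\label{sec:ldp}

We prove the large-deviation principle for $\PP^V$ on $\X$, with rate function $I$, and then apply $\Phi$. Every estimate comes from comparing two densities of the form \eqref{eq:density}.

\subsection{Exponential tightness}

Let $G^V$ be defined as $G$ in \eqref{eq:G}, with $\kappa^V$ in place of $\bk$. Multiplying the rates $\kappa^V_r(C(t-))$ by $\e^{\zeta_r(t)}$ multiplies the density \eqref{eq:density} by $\exp(VG^V(x,W,\zeta))$. The new density has integral at most $1$, so Markov's inequality gives
\begin{equation}\label{eq:chebyshev}
  \PP^V_x\big(G^V(x,W,\zeta)\ge a\big)\le\e^{-Va}\qquad\text{for all }a\in\RR\text{ and }\zeta\in C([0,T];\RR^\sR).
\end{equation}

\begin{proposition}\label{prop:tight}
The measures $\PP^V$ are exponentially tight on $\X$.
\end{proposition}

\begin{proof}
Given $\eta>0$, choose $\rho$ with $\mu^V(|x|>\rho)\le\e^{-V\eta}$ for large $V$. Choose $\Lambda$ with $|\kappa^V|\le\Lambda$ on $\sS_\rho$ for large $V$. If $|x|\le\rho$, then $G^V(x,W,\one)\ge|W(T)|-2\Lambda T$. With $m:=\eta+2\Lambda T$, the bound \eqref{eq:chebyshev} gives $\PP^V_x(|W(T)|>m)\le\e^{-V\eta}$. Hence $\PP^V(\X\setminus\sK_{\rho,m})\le2\e^{-V\eta}$ for large $V$.
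\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
If $\sO\subset\X$ is open and $(x,w)\in\sO$, then
\[
  \liminf_{V\to\infty}\frac1V\log\PP^V(\sO)\ge-I(x,w).
\]
\end{proposition}

\begin{proof}
We may assume $I(x,w)<\infty$. Then $c=x+\Gamma w$ is continuous, and $w$ has a finite Borel density with $\dot w_r=0$ wherever $\bk_r(c)=0$. Set $f_r:=\log(\dot w_r/\bk_r(c))$ where $\dot w_r>0$, and $f_r:=0$ elsewhere. Since
\begin{equation}\label{eq:f}
  f_r\dot w_r=s\big(\dot w_r\mid\bk_r(c)\big)+\dot w_r-\bk_r(c),
\end{equation}
we have $f_r\in L^1(w_r)$. Fix $\epsilon>0$.

\emph{Step 1: a tube above $c$.} For $\delta>0$ consider the open box of initial values and the set of histories
\[
  B:=\{x':x+2\delta\one<x'<x+3\delta\one\},\qquad
  A:=\Big\{\omega:\sup_{t\in[0,T]}|W(t)-w(t)|\le\frac{\delta}{1+\max_r|\gamma_r|}\Big\}.
\]
For $x'\in B$ and $\omega\in A$, the concentration $C=x'+\Gamma W$ satisfies
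\[
  c(t)+\delta\one\le C(t)\le c(t)+4\delta\one\qquad\text{for all }t,
\]
and so does $C(t-)$. In particular $(x',W)\in\X$. Fix $\delta$ so small that all these pairs $(x',W)$ lie in $\sO$, that $\I_0\le\I_0(x)+\epsilon$ on $B$, and that Lemma~\ref{lem:above} applies.

\emph{Step 2: the likelihood ratio.} Let $p$ be the density of $\PP^V_{x'}$. Let $q$ be the density \eqref{eq:density} with $\lambda=\dot w$, and $\QQ^V$ the corresponding law. Under $\QQ^V$, the $VW_r$ are independent Poisson processes with intensities $V\dot w_r$. For $V\ge V_0$, $x'\in B$ and $\omega\in A$ with $q(\omega)>0$, the two inequalities in \eqref{eq:above} give
\begin{equation}\label{eq:ratio}
  \frac{p(\omega)}{q(\omega)}
  =\prod_{i=1}^n\frac{\kappa^V_{r_i}(C(t_i-))}{\dot w_{r_i}(t_i)}\;
   \exp\Big(-V\sum_{r\in\sR}\int_0^T\big(\kappa^V_r(C)-\dot w_r\big)\,\dd t\Big)
  \ge\e^{-VZ},
\end{equation}
where
\[
  Z:=\sum_{r\in\sR}\Big[\int_{[0,T]}(f_r+\epsilon)\,\dd W_r+\int_0^T\big(\bk_r(c)+\epsilon-\dot w_r\big)\,\dd t\Big].
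\]
Note that $Z$ is an affine function of $W$ and does not depend on $x'$.

\emph{Step 3: the Poisson law of large numbers.} For every $g\in L^1(w_r)$ we have $\int g\,\dd W_r\to\int g\,\dd w_r$ in $\QQ^V$-probability. Indeed, for bounded $g$ the mean is $\int g\,\dd w_r$ and the variance is $V^{-1}\int g^2\,\dd w_r$. The general case follows by truncation, since $\EE_{\QQ^V}|\int h\,\dd W_r|\le\int|h|\,\dd w_r$ for all $h$. By \eqref{eq:f}, $Z$ therefore converges in probability to
\[
  z:=J(x,w)+\epsilon\big(|w(T)|+|\sR|\,T\big).
\]
Doob's inequality gives $\EE_{\QQ^V}\sup_t|W_r(t)-w_r(t)|^2\le4w_r(T)/V$, so $\QQ^V(A)\to1$. Thus $\QQ^V(A\cap\{Z\le z+\epsilon\})\ge\frac12$ for large $V$.

Integrating \eqref{eq:ratio} over this event against $\QQ^V$, we get $\PP^V_{x'}(A)\ge\frac12\e^{-V(z+\epsilon)}$ for large $V$, uniformly in $x'\in B$. Hence $\PP^V(\sO)\ge\frac12\e^{-V(z+\epsilon)}\mu^V(B)$. The lower bound for $\mu^V$ on the open set $B$ now yields
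\[
  \liminf_{V\to\infty}\frac1V\log\PP^V(\sO)\ge-\I_0(x)-z-2\epsilon,
\]
and we let $\epsilon\to0$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
If $\sK\subset\X$ is compact, then
\[
  \limsup_{V\to\infty}\frac1V\log\PP^V(\sK)\le-\inf_{\sK}I.
\]
\end{proposition}

\begin{proof}
Let $a<\inf_\sK I$ and $(x,w)\in\sK$. Write $a=a_0+a_1$ with $a_0<\I_0(x)$ and $a_1<J(x,w)$. Choose a closed ball $B\subset\RR^\sY_+$ around $x$ on which $\I_0>a_0$. By Lemma~\ref{lem:dual}, choose a continuous $\zeta$ with $G(x,w,\zeta)>a_1$. Then
\[
  U:=\{(x',w')\in\X:x'\in B,\ G(x',w',\zeta)>a_1\}
\]
is a neighbourhood of $(x,w)$. All concentration paths from $U$ stay in one set $\sS_\rho$, so $\eta_V:=\sup_U|G^V(\cdot,\cdot,\zeta)-G(\cdot,\cdot,\zeta)|\to0$ by Assumption~\ref{ass:rates}(ii). By \eqref{eq:chebyshev},
\[
  \PP^V(U)\le\mu^V(B)\,\e^{-V(a_1-\eta_V)},
  \qquad\text{and so}\qquad
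  \limsup_{V\to\infty}\frac1V\log\PP^V(U)\le-a_0-a_1=-a.
\]
Finitely many such neighbourhoods cover $\sK$, so the same bound holds for $\sK$. Finally let $a\uparrow\inf_\sK I$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ldp}}

We use two general facts. First, if an exponentially tight family satisfies the lower bound on open sets and the upper bound on compact sets with a lower semicontinuous rate function, then it satisfies the full large-deviation principle and the rate function is good \cite[Lem.~1.2.18]{DZ}. By Lemma~\ref{lem:dual} and Propositions~\ref{prop:tight}--\ref{prop:upper}, this applies to $\PP^V$ and $I$ on $\X$.

Second, a continuous map $\Phi$ between Hausdorff spaces carries a large-deviation principle with good rate function $I$ to one with good rate function $y\mapsto\inf_{\Phi^{-1}(y)}I$ \cite[Th.~4.2.1]{DZ}. By Lemma~\ref{lem:topology}(iii), this applies to $(C^V,W^V)=\Phi(C^V(0),W^V)$ in the hybrid topology.

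It remains to identify the rate functional. If $J(x,w)<\infty$, then $w$ is absolutely continuous with $w(0)=0$. So the path $(c,w)=\Phi(x,w)$ has $c(0)=x$ and $\J(c,w)=J(x,w)$. Conversely, every path with $\J(c,w)<\infty$ equals $\Phi(c(0),\dot w\,\dd t)$, and $J(c(0),\dot w\,\dd t)=\J(c,w)$. Hence the infimum of $I$ over $\Phi^{-1}(c,w)$ is $\I_0(c(0))+\J(c,w)$. \qed

\end{document}
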